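\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\pp}{\mathfrak p}

\begin{document}

\title[Noether's problem and a sum of squares]
{Noether's problem for cyclic groups over $\mathbb{Q}$\\ and a sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Plans showed that Noether's problem over $\Q$ for the cyclic group of prime order $p$ has a positive answer exactly when $p\leq 43$ or $p=61,67,71$. We give a short proof that needs no heights, no analytic estimates and no machine computation. By Parseval's identity, a positive answer forces $p\leq 12\cdot 2^{w}$, where $w$ counts the distinct prime factors of $p-1$. The only other primes satisfying this inequality are $47$ and $79$.
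\end{abstract}

\maketitle

\section{Introduction}
Write $\Q(C_n)$ for the subfield of $\Q(x_1,\ldots,x_n)$ fixed by a cyclic permutation of the $n$ variables. {\it Noether's problem} for the cyclic group $C_n$ over $\Q$ is to decide whether $\Q(C_n)$ is rational, that is, purely transcendental over $\Q$. Its history is surveyed in \cite{Hoshi2015, Hoshi2020}.

Let $P_{\Q}$ be the set of primes $p$ such that $\Q(C_p)$ is rational, and let $\zeta_n$ be a primitive $n$-th root of unity. The classical criterion of Swan \cite{Swan1969} and Voskresenskii \cite{Vos1971}, also found in \cite[Thm. 3.1]{EndoMiyata1973}, reads
\begin{equation}\label{criterion}
p\in P_{\Q}\iff \Z[\zeta_{p-1}]\text{ has an element of norm }\pm p\text{ over }\Q.
\end{equation}
It has been known since the 1970s \cite[Prop. 3.4]{EndoMiyata1973} that $P_{\Q}$ contains
$$R:=\{p\text{ prime}: p\leq 43\}\cup\{61,67,71\}.$$
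These are the primes for which $\Q(\zeta_{p-1})$ has class number one \cite{MasleyMontgomery1976}. The question whether there are any others was raised by Lenstra \cite{Lenstra79} and settled by Plans \cite{Plans2017}.

Plans combines the height bounds of Amoroso and Dvornicich \cite{AmorosoDvornicich2000} with an estimate of Rosser and Schoenfeld \cite{RosserSchoenfeld1962} for Euler's function, and obtains $p<173$. Hoshi's computer calculations \cite{Hoshi2015} then leave four primes outside $R$, and a second height bound removes them. We know of no other proof in the literature; Kang's extension to number fields \cite{Kang2016} takes the result as an input.

Here we start from the same two classical facts, namely \eqref{criterion} and $R\subseteq P_{\Q}$, and replace all the other ingredients by one elementary observation. An element of norm $\pm p$, with $p\geq 5$, gives rise to $p-1$ {\it distinct} nonzero integers whose squares add up to $2^wp^2$, where $w$ is the number of distinct prime factors of $p-1$. Outside $R$, there is room for such integers only if $p=47$ or $p=79$, and both primes are excluded by a quadratic subfield. This gives a new proof of:

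\begin{thm}[Plans]\label{main}
For a prime $p$, the field $\Q(C_p)$ is rational if and only if $p\in R$.
\end{thm}

As in \cite{Plans2017}, the case of arbitrary order follows from two results of Lenstra \cite[Cor. 3, Prop. 4]{Lenstra79}. The first says that $\Q(C_n)$ is rational if and only if $\Q(C_{p^r})$ is rational for each prime power $p^r$ exactly dividing $n$. The second says that, for $r\geq 2$, the field $\Q(C_{p^r})$ is rational if and only if $p=3$ or $p^r\in\{4,25,49\}$.

\begin{cor}[Plans]
The field $\Q(C_n)$ is rational if and only if every prime power exactly dividing $n$ is a power of $3$ or lies in $R\cup\{4,25,49\}$.
\end{cor}

Some parts of the argument are borrowed. The passage from a generator $\alpha$ of a prime ideal to the quotient $\overline{\alpha}/\alpha$ comes from \cite{AmorosoDvornicich2000} and also underlies \cite{Plans2017}. Comparing the mean square of the conjugates of a cyclotomic integer with its coefficients is an old technique, used for other purposes in \cite{Lenstra75, Schmidt1999}, and the polynomial $D$ below is a standard tool in the study of vanishing sums of roots of unity. The treatment of $47$ is Swan's \cite{Swan1969}, and that of $79$ is a case of \cite[Prop. 3.6]{EndoMiyata1973}. What appears to be new is the construction of the $p-1$ integers and the resulting bound \eqref{bound}.

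\section{Proof}
\begin{proof}[Proof of Thm. \ref{main}]
If $p\in R$, then $p$ splits completely in the principal ideal domain $\Z[\zeta_{p-1}]$, so $p\in P_{\Q}$ by \eqref{criterion}. This is the known inclusion.

Conversely, let $p\in P_{\Q}$; we may assume $p\geq 5$. Put $n=p-1$ and $\zeta=\zeta_n$, and let $w$ be the number of distinct primes dividing $n$. By \eqref{criterion}, some principal ideal $\pp=(\alpha)$ of $\Z[\zeta]$ has residue field $\F_p$. Choose $g\in\Z$ with $\zeta\equiv g \pmod{\pp}$. Since $p\nmid n$, the prime $p$ is unramified and the $n$-th roots of unity are distinct modulo $\pp$. In particular, $g$ is a primitive root modulo $p$.

\medskip
{\it Step 1: the construction.} Consider
$$\gamma:=\frac{p}{\alpha}\cdot\overline{\alpha}\in\Z[\zeta].$$
The factor $p/\alpha$ is not in $\pp$, as $p$ is unramified. Neither is $\overline{\alpha}$, because it divides $\zeta^{-1}-g$, and $\zeta^{-1}\not\equiv\zeta\equiv g\pmod{\pp}$. So $\gamma\notin\pp$. Moreover,
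\begin{equation}\label{gamma}
\gamma\overline{\gamma}=p^2\qquad\text{and}\qquad(\zeta-g)\gamma=pH(\zeta)\quad\text{for some }H\in\Z[X],
\end{equation}
the latter because $\alpha$ divides $\zeta-g$.

Write $\gamma=F(\zeta)$ with $F\in\Z[X]$. Set
$$D(X):=\prod_{q\mid n,\ q\text{ prime}}\bigl(1-X^{n/q}\bigr),$$
and let $W(X)=a_0+a_1X+\cdots+a_{n-1}X^{n-1}\in\Z[X]$ be the remainder of $FD$ modulo $X^n-1$. Then, for every complex $z$ with $z^n=1$,
\begin{equation}\label{values}
|W(z)|^2=p^2|D(z)|^2\qquad\text{and}\qquad(z-g)W(z)=pH(z)D(z).
\end{equation}
Indeed, if $z$ is not a primitive $n$-th root of unity, then $D(z)=W(z)=0$. If it is primitive, then applying the automorphism $\zeta\mapsto z$ to \eqref{gamma} gives $F(z)F(z^{-1})=p^2$ and $(z-g)F(z)=pH(z)$.

\medskip
{\it Step 2: the squares of the $a_k$ add up to $2^wp^2$.} Expanding $D$ gives one term $\pm X^{\sum_{q\in S}n/q}$ for each set $S$ of primes dividing $n$. These $2^w$ exponents are distinct modulo $n$, since the one attached to $S$ has order $\prod_{q\in S}q$ in $\Z/n\Z$. Parseval's identity for $W$ and for $D$, together with \eqref{values}, now yields
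$$\sum_{k=0}^{n-1}a_k^2=\frac1n\sum_{z^n=1}|W(z)|^2=\frac{p^2}{n}\sum_{z^n=1}|D(z)|^2=2^wp^2.$$

\medskip
{\it Step 3: the $a_k$ are distinct and nonzero.} By \eqref{values}, the monic polynomial $X^n-1$ divides $(X-g)W-pHD$ in $\Z[X]$. Comparing coefficients modulo $p$ and $X^n-1$, we find $a_{k-1}\equiv ga_k\pmod p$. Thus
$$a_k\equiv g^{-k}a_0\pmod p\qquad(0\leq k<n).$$
If $p$ divided $a_0$, it would divide every $a_k$, and so $W(\zeta)=\gamma\prod_q(1-\zeta^{n/q})$ would lie in $\pp$. But none of these factors lies in $\pp$. As $g$ is a primitive root, the $a_k$ therefore run through all $p-1$ nonzero classes modulo $p$.

\medskip
{\it Step 4: conclusion.} Steps 2 and 3 give
$$2^wp^2\geq 2\left(1^2+2^2+\cdots+\Bigl(\frac{p-1}{2}\Bigr)^2\right)=\frac{p(p^2-1)}{12}.$$
So the integer $12\cdot 2^w$ is at least $p-1/p$, whence
\begin{equation}\label{bound}
p\leq 12\cdot 2^w.
\end{equation}
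There are three cases.
\begin{itemize}
\item If $w\leq 2$, then $p\leq 48$, so $p\in R$ or $p=47$.
\item If $w=3$, then $p\leq 96$, so the even number $p-1$ is one of $30$, $42$, $60$, $66$, $70$, $78$, $84$, $90$. As $85$ and $91$ are composite, $p\in R$ or $p=79$.
\item If $w\geq 4$, then $p>2\cdot3\cdot5\cdot7\cdot 2^{w-4}>12\cdot 2^w$, contrary to \eqref{bound}.
\end{itemize}

It remains to exclude $p=47$ and $p=79$. Here $d=(p-1)/2$ is $23$ or $39$, and $\Q(\zeta)$ contains $\Q(\sqrt{-d})$. The norm of $\alpha$ to this subfield has the form $(x+y\sqrt{-d})/2$ with $x,y\in\Z$ and $x^2+dy^2=4p$. But the nonnegative values of $4p-dy^2$ are $188,165,96$ for $p=47$, and $316,277,160$ for $p=79$. None of them is a square.
\end{proof}

\begin{rem}
Let $p\geq5$ be prime, let $r\geq 2$, and now put $n=p^{r-1}(p-1)$. Lenstra \cite[Lemma 5]{Lenstra79} showed that $\Z[\zeta_n]$ can have an element $\alpha$ of norm $\pm p$ only if $p^r\in\{25,49\}$, and Plans rederived this from height bounds. The sum of squares proves it too.

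Define $\zeta,\pp,g,\gamma,F,D,W$ as above for this $n$, and let $w$ still count the primes dividing $p-1$. The integer $g$ is again a primitive root, being congruent modulo $\pp$ to the primitive $(p-1)$-th root of unity $\zeta^{p^{r-1}}$. As before, it follows that $\overline{\alpha}\notin\pp$. The ramification index of $\pp$ is $e=p^{r-1}-p^{r-2}$, so $\gamma\notin\pp^e$. Step 2 gives $\sum a_k^2=2^{w+1}p^2$, and the congruences $a_k\equiv g^{-k}a_0\pmod p$ are unchanged.

Only the proof that $p\nmid a_0$ is different. In $\F_p[X]$, the root $g$ has multiplicity $p^{r-1}$ in $X^n-1$ and multiplicity $p^{r-2}$ in $D$. If $W$ vanished modulo $p$, then $(X-g)^e$ would divide $F$ modulo $p$, giving the contradiction $\gamma\in\pp^e$.

Hence each nonzero class modulo $p$ occurs $p^{r-1}$ times among the $a_k$. It follows that $2^{w+1}p^2\geq p^{r}(p^2-1)/12$, that is,
$$p^{r-2}(p^2-1)\leq 24\cdot 2^w.$$
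Since $2^w\leq p-1$, we get $p\leq 23$, and therefore $w\leq 2$. Then $p^{r-2}(p^2-1)\leq 96$, which leaves only $p^r=25$ and $p^r=49$.
\end{rem}

\end{document}
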